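\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ent}{ent}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bS}{\mathbb S}

\begin{document}

\title[Regev's conjecture for cocharacters in a hook]{Regev's conjecture for Lie and associative algebras with cocharacter in a hook}
\author{Claude}
\date{Autonomous unpublished manuscript}

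\begin{abstract}
We prove that if the cocharacter of a non-nilpotent Lie algebra over a field of characteristic $0$ lies in a hook, then its codimensions are asymptotically equal to $Cn^rd^n$, where $C>0$, $2r\in\mathbb Z$, and $d$ is an algebraic number. This covers all Lie subalgebras of associative PI-algebras, finitely generated or not. The same formula holds for $H$-codimensions of such Lie algebras under a Hopf algebra action, and of all associative PI-algebras under a generalized $H$-action, whenever $H$ acts through a finite dimensional algebra. Nothing is assumed about the radical. We also show that the asymptotics of any subvariety is determined by finitely many additional identities, although the ascending chain condition for ideals of $H$-identities can fail.
\end{abstract}

\maketitle

\section{Introduction}

Two conjectures have guided the study of the codimensions $c_n(A)$ of an associative PI-algebra in characteristic $0$. Amitsur's conjecture, now a theorem of A.~Giambruno and M.\,V.~Zaicev~\cite{GZbook}, says that $\sqrt[n]{c_n(A)}$ tends to an integer $d$. Regev's conjecture asks for the asymptotic formula $c_n(A)\sim Cn^rd^n$. It was proved for algebras with $1$, with $2r\in\mathbb Z$, by A.~Berele and A.~Regev~\cite{BR08, Berele08}. For algebras without $1$, the growth is determined up to a bounded factor in~\cite{GZ14}. These proofs rest on Kemer's structure theory~\cite{Kemer}, through the rationality of Hilbert series~\cite{Belov}.

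For algebras with an additional structure, most results concern only the exponent. A.\,S.~Gordienko~\cite{Gordienko} obtained bounds $C_1n^{r_1}d^n\leqslant c^H_n(A)\leqslant C_2n^{r_2}d^n$ for finite dimensional associative algebras with a generalized $H$-action whose radical is invariant and whose semisimple quotient is a sum of $H$-simple algebras. Further cases are treated in~\cite{GordOre, Karasik}. Without such assumptions the exponent may be irrational~\cite{GJJ}. Asymptotic formulas for graded simple algebras are given in~\cite{KS}.

For finite dimensional Lie algebras, the exponent is an integer by a theorem of Zaicev~\cite{Zaicev}, extended to many Hopf actions in~\cite{GordLie}. Infinite dimensional Lie algebras behave differently. Their codimensions can grow faster than any exponential function~\cite{Volichenko}, and the exponential rate can be non-integer~\cite{ZM}, even for Lie subalgebras of associative PI-algebras~\cite{GZ13}. No analog of Kemer's theory is available for them.

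In this paper we prove the analog of Regev's conjecture for every Lie or associative algebra whose cocharacter lies in a hook, both for ordinary identities and for $H$-identities. In this generality Hilbert series need not be rational (Example~\ref{ExOsc}), so the known approach cannot work.

Our proof uses no radicals and no simple algebras. We remove the cocharacter layer by layer. The extremal part of each layer is a finitely generated module over a Noetherian algebra, and the rest of the layer is negligible. Induction on extremal polynomials is Kemer's idea. The fact that such polynomials admit multiplication by traces and coordinates is due to Yu.\,P.~Razmyslov~\cite{Razmyslov} and K.\,A.~Zubrilin~\cite{Zubrilin}, and Section~\ref{SecCoord} is a version of their construction for hooks. The passage from quasi-polynomial multiplicities to asymptotics follows~\cite{BR08}.

\section{Polynomial $H$-identities and their codimensions}

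Throughout the paper $F$ is a field of characteristic $0$, and $A$ is an associative or Lie $F$-algebra. When both cases are treated together, the product is denoted by $ab$.

Let $H$ be an associative algebra with $1$. A \textit{generalized $H$-action}~\cite{Berele96, Gordienko} on $A$ is an $H$-module structure such that every $h\in H$ satisfies a rule
\begin{equation}\label{EqGen}
h(ab)=\sum_i\bigl((h_i'a)(h_i''b)+(h_i'''b)(h_i''''a)\bigr),\qquad a,b\in A,
\end{equation}
with finitely many elements $h_i',\ldots,h_i''''\in H$. We call a generalized action on a Lie algebra \textit{reversible} if, in addition, every $h\in H$ satisfies a rule
\begin{equation}\label{EqRev}
[a,hb]=\sum_i g_i'[g_i''a,b],\qquad a,b\in A,
\end{equation}
with finitely many $g_i',g_i''\in H$. The image of $H$ in $\End_F(A)$ is denoted by~$R$.

\begin{example}\label{ExRev}
The action of a Hopf algebra $H$ on an $H$-module Lie algebra is reversible, since $[a,hb]=h_{(1)}[(Sh_{(2)})a,b]$. This includes the trivial action and actions by derivations. An action of a group by automorphisms and anti-automorphisms is reversible, since $[a,gb]=\pm g[g^{-1}a,b]$. So is the action of the projections $\pi_g$ of a group grading with finite support, since $[a,\pi_gb]=\sum_k\pi_{kg}[\pi_ka,b]$.
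\end{example}

Let $\cF$ be the algebra of $A$-valued functions of $x_1,x_2,\ldots\in A$ generated by the functions $hx_i$, $h\in H$. This is the algebra of $H$-polynomials modulo the $H$-identities of $A$. A \textit{$T$-ideal} of $\cF$ is an $H$-invariant ideal stable under all substitutions of elements of $\cF$ for the variables. Let $P_n^H(A)\subseteq\cF$ be the space of functions multilinear in $x_1,\ldots,x_n$. The $n$th \textit{$H$-codimension} of $A$ is $c_n^H(A):=\dim P_n^H(A)$. For $H=F$ we omit $H$ from the notation.

\begin{conjecture}[analog of Regev's conjecture]
If $A$ is not nilpotent, then $c_n^H(A)\sim Cn^rd^n$ for some constants $C>0$, $r$, and $d$.
\end{conjecture}

Denote by $M(\lambda)$ the irreducible $S_n$-module corresponding to $\lambda\vdash n$. The cocharacter of $A$ \textit{lies in a hook} if there is a number $k$ such that $\lambda_{k+1}\leqslant k$ whenever $M(\lambda)$ occurs in some $P_n(A)$.

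\begin{theorem}\label{ThMain}
Let $A$ be an associative algebra with a generalized $H$-action, or a Lie algebra with a reversible generalized $H$-action, over a field of characteristic $0$. Suppose that $\dim R<\infty$ and that the cocharacter of $A$ lies in a hook. If $A$ is not nilpotent, then there exist $C>0$, $r\in\frac12\mathbb Z$, and a real algebraic number $d\geqslant1$ such that
$$\lim_{n\to\infty}\frac{c_n^H(A)}{n^rd^n}=C.$$
\end{theorem}

\begin{theorem}\label{ThBasis}
Under the same assumptions, every $T$-ideal $\Gamma$ of $\cF$ contains a finitely generated $T$-ideal $\Gamma_0$ such that
$$c_n^H(\cF/\Gamma_0)=(1+o(1))\,c_n^H(\cF/\Gamma).$$
\end{theorem}

\begin{remark}
The hook condition cannot be omitted for Lie algebras~\cite{Volichenko}. Theorem~\ref{ThMain} does not extend to arbitrary non-associative algebras, where transcendental exponents occur~\cite{GMZ}.
\end{remark}

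The proofs occupy Sections~\ref{SecCoord}--\ref{SecAsymp}.

\section{Applications}

\begin{theorem}\label{ThLie}
Let $L$ be a non-nilpotent Lie algebra over a field of characteristic $0$ that satisfies one of the following conditions:
\begin{enumerate}
\item $L$ is a Lie subalgebra of an associative PI-algebra;
\item $\ad L$ generates an associative PI-algebra;
\item $L$ is the Grassmann envelope of a finite dimensional Lie superalgebra;
\item $L$ has a nilpotent ideal of finite codimension.
\end{enumerate}
Then $c_n(L)\sim Cn^rd^n$ with $C>0$, $2r\in\mathbb Z$, and $d$ algebraic. The same is true of $c_n^H(L)$ for each action from Example~\ref{ExRev} with $\dim R<\infty$.
\end{theorem}
\begin{proof}
The cocharacter of an associative PI-algebra $B$ lies in a hook~\cite{AR}. In case (1), $P_n(L)$ is a subquotient of some $P_n(B)$. In case (2), its restriction to $S_{n-1}$ is a quotient of some $P_{n-1}(B)$. Condition (3) implies (2), since matrices over the Grassmann algebra form a PI-algebra. In case (4), if the ideal has codimension $e$ and class $c$, then all polynomials alternating in $e+c+1$ variables vanish. Thus Theorem~\ref{ThMain} applies.
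\end{proof}

\begin{theorem}
Let $A$ be a non-nilpotent associative PI-algebra over a field of characteristic $0$ with a generalized $H$-action. If $A$ or $H$ is finite dimensional, then $c_n^H(A)\sim Cn^rd^n$ with $C>0$, $2r\in\mathbb Z$, and $d$ algebraic.
\end{theorem}
\begin{proof}
Combine~\cite{AR} with Theorem~\ref{ThMain}.
\end{proof}

In particular, the two-sided bounds in~\cite[Theorems 1--4]{Gordienko} can be replaced by asymptotic equalities, with the integer $d$ found there.

The next example shows that lower order terms cannot be described in a similar way, and that one cannot always take $\Gamma_0=\Gamma$ in Theorem~\ref{ThBasis}.

\begin{example}\label{ExOsc}
Let $L$ have a basis $a,b_1,b_2,c$, where $c$ is central, $[a,b_1]=b_1$, $[a,b_2]=-b_2$, and $[b_1,b_2]=c$. Let $H=F[\delta_1,\delta_2]$ act by the commuting derivations $\delta_i=\ad b_i$. Then for every set $\Sigma\subseteq\{2,3,\ldots\}$ there is a $T$-ideal $\Gamma_\Sigma$ of $\cF$ such that $c_n^H(L)-c_n^H(\cF/\Gamma_\Sigma)$ equals $1$ for $n\in\Sigma$ and $0$ otherwise. If $\Sigma$ is infinite, then $\Gamma_\Sigma$ is not finitely generated.
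\end{example}
\begin{proof}
Let $\chi(x)$ be the coefficient of $a$ in $x$. Then
$$[\delta_2x,(\ad x)^{n-2}\delta_1x]=\chi(x)^nc.$$
Hence $\cF$ contains the functions $\chi(x_{i_1})\cdots\chi(x_{i_n})c$. They are central, are killed by $\delta_1$ and $\delta_2$, and vanish when a commutator or an element $\delta_ix$ is substituted for a variable. Let $\Gamma_\Sigma$ be the span of those with $n\in\Sigma$.
\end{proof}

\section{$S_n$-cocharacters and coordinate operators}\label{SecCoord}

From now on $A$ is a non-nilpotent algebra as in Theorem~\ref{ThMain}. Write $P_n^H(A)=\bigoplus_{\lambda\vdash n}m_\lambda M(\lambda)$. For a superspace $Z$ put
$$\cF(Z):=\bigoplus_{n\geqslant1}P_n^H(A)\otimes_{FS_n}Z^{\otimes n}=\bigoplus_\lambda m_\lambda\bS_\lambda(Z),$$
where $\bS_\lambda$ is the Schur functor. This is the free superalgebra on $Z$ subject to the multilinear $H$-identities of $A$, taken with signs. Elements of a homogeneous basis of $Z$ are called variables. A $T$-ideal $\Gamma$ defines in the same way a subfunctor $\Gamma(Z)$. We denote by $u\partial_z$ the derivation commuting with $H$ that sends the variable $z$ to $u$ and kills the other variables. If $f$ is linear in $z$, we write $f|_{z=u}$ for $u\partial_zf$.

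We use the usual sign convention. Formulas are written as if all elements were even, and the signs are supplied by the Koszul rule. Commutation, derivations, and permutations of tensor factors are understood in the super sense.

The algebra $\cF(Z)$ is generated by $R\otimes Z$ and satisfies the ordinary identities of $A$. Moreover, $\bS_\lambda(R\otimes Z)$ is a sum of tensor products of $\dim R$ modules $\bS_\kappa(Z)$ with $\kappa\subseteq\lambda$. By the Littlewood--Richardson rule, there is therefore a number $k$ such that $\lambda_{k+1}\leqslant k$ whenever $m_\lambda\ne0$.

Consider the pairs $(p,q)\ne(0,0)$ for which there exist $\lambda$ with $m_\lambda\ne0$ and with $\lambda_p$ and $\lambda'_q$ both arbitrarily large. Here $\lambda'$ is the conjugate partition, and a condition with the subscript $0$ is omitted. These pairs form a finite non-empty set. Let $(p,q)$ be the lexicographically largest one, and put $N:=p+q$.

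Given $\lambda$, let $\mu$ be the part of its diagram outside the first $p$ rows and the first $q$ columns, and let $\bar\lambda$ be the remaining part. We call $|\mu|$ the \textit{excess} of $\lambda$. If $\lambda$ contains the $p\times q$ rectangle, we write $\lambda=(\alpha,\beta,\mu)$, where $\alpha=(\lambda_i-q)_{i\leqslant p}$ and $\beta=(\lambda'_j-p)_{j\leqslant q}$. We call $\min(\alpha_p,\beta_q)$ the \textit{depth} of $\lambda$.

Neither $(p+1,q)$ nor $(p,q+1)$ belongs to our set. Hence the excess is bounded on all sufficiently deep $\lambda$ with $m_\lambda\neq0$. Let $s$ be the largest excess that occurs at arbitrarily large depth. The triple $(p,q,s)$ is the \textit{index} of $A$, and indices are ordered lexicographically. Fix $m_0>N+s$ such that
\begin{equation}\label{EqTop}
\text{if $m_\lambda\ne0$ and $\lambda$ has depth $\geqslant m_0-N$, then $\lambda$ has excess $\leqslant s$.}
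\end{equation}

Let $E$ be a superspace of dimension $p|q$ with a basis $x_1,\ldots,x_N$. Put $\fg:=\gl(E)$ and $G:=\GL_p\times\GL_q$. Irreducible $G$-modules are indexed by dominant weights $\nu=(\alpha,\beta)\in\mathbb Z^N$. We denote their characters by $\chi_\nu(\zeta_1,\ldots,\zeta_N)$ and call $\min_i\nu_i$ the depth of $\nu$. Tensoring with a polynomial $G$-module does not decrease the depth. Tensoring with $E^*$ decreases it by at most $1$.

We recall some facts from~\cite{BR87, Sergeev}. The module $\bS_\lambda(E)$ is nonzero exactly when $\lambda=\bar\lambda$, and the nonzero ones are pairwise non-isomorphic irreducible $\fg$-modules. We have $\bS_\lambda(Z\oplus Z')=\bigoplus_\kappa\bS_\kappa(Z)\otimes\bS_{\lambda/\kappa}(Z')$. Finally, for $\lambda=(\alpha,\beta,\mu)$,
\begin{equation}\label{EqFactor}
\ch\bS_{\bar\lambda}(E)=\Theta\,\chi_{(\alpha,\beta)},\qquad\text{where }\Theta:=\prod_{i\leqslant p<j}(\zeta_i+\zeta_j).
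\end{equation}
It follows that, for an even space $Y$,
\begin{equation}\label{EqInv}
\{f\in\bS_\lambda(E\oplus Y)\mid x_i\partial_yf=0\text{ for all }i,y\}=\bS_{\bar\lambda}(E)\otimes\bS_\mu(Y).
\end{equation}
Indeed, such an element of degree $j$ in $Y$ generates a submodule lying in degrees $\geqslant j$. By irreducibility, the left-hand side is the component of the lowest degree in $Y$.

Now let $Y$ have a basis $y_1,\ldots,y_s$. Besides the $x_i$ and $y_j$, we use countably many even and odd \textit{auxiliary} variables. Let $K_m$ be the space of all elements $f$ in all these variables such that
\begin{itemize}
\item $f$ is linear in each $y_j$, and $f|_{y_j=x_i}=0$ for all $i,j$;
\item $f$ lies in the sum of the $G$-isotypic components of depth $\geqslant m$.
\end{itemize}
A substitution is \textit{admissible} if it fixes the $x_i$ and $y_j$ and sends the auxiliary variables to elements not involving $Y$. Since these elements lie in polynomial $G$-modules, admissible substitutions preserve $K_m$.

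\begin{lemma}\label{LemCoord}
Let $z$ be an even auxiliary variable.
\begin{enumerate}
\item If $g\in K_{m_0}$ is linear in $z$ and $g|_{z=x_i}=0$ for all $i$, then $g=0$.
\item Let $f\in K_m$, $m>m_0$, not involve $z$. Then for each $i$ there is a unique element $\xi_i(z)f\in K_{m-1}$, linear in $z$, such that $(\xi_i(z)f)|_{z=x_j}=\delta_{ij}f$ for all $j$. It belongs to every $T$-ideal that contains $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Decompose the free superalgebra into modules $\bS_\kappa(E\oplus Y\oplus Fz)$. Each $\kappa$ is contained in some $\lambda$ with $m_\lambda\ne0$.

(1) Suppose $g\neq 0$ and apply~\eqref{EqInv} to $Y\oplus Fz$. Then some $\kappa$ has excess $s+1$, and $\bS_{\bar\kappa}(E)$ has a $G$-constituent of depth $\geqslant m_0$. Hence $\kappa_p,\kappa'_q\geqslant m_0$, which contradicts~\eqref{EqTop}.

(2) We may assume that $f$ lies in one summand. If a $T$-ideal contains $f$, we choose the summands inside it. Here $\kappa=(\alpha,\beta,\mu)$ has excess $s$ and depth $>s$. The part of the summand that is linear in $z$ equals $\bigoplus\bS_{\kappa^-}(E\oplus Y)$, where $\kappa^-$ is obtained from $\kappa$ by removing a box. By~\eqref{EqInv}, its elements satisfying the first condition in the definition of $K_m$ form the space
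$$\bigoplus\bS_{\overline{\kappa^-}}(E)\otimes M(\mu),$$
where now the box is removed from $\alpha$ or $\beta$. By~\eqref{EqFactor} and Pieri's rule, this space has the same dimension as $E^*\otimes\bS_{\bar\kappa}(E)\otimes M(\mu)$. The evaluation map $g\mapsto(g|_{z=x_i})_i$ between the two spaces is injective by~\eqref{EqInv} for $Y\oplus Fz$. Hence it is bijective. Since it is $G$-equivariant, the depth drops by at most $1$. Uniqueness follows from (1).
\end{proof}

For $u$ not involving $Y$, put $\xi_i(u)f:=(\xi_i(z)f)|_{z=u}$, where $z$ is a new variable. One may think of $\xi_i(u)$ as multiplication by the $i$th coordinate of $u$ in the basis $x_1,\ldots,x_N$.

Let $\cM$ be the algebra of operators generated by $R$ and by the left and right multiplications $l_u,r_u$, where $u$ does not involve $Y$. For $w\in\cM$ and $1\leqslant j\leqslant s$, define $\rho_j(w)f$ by
\begin{equation}\label{EqRho}
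(\rho_j(w)f)|_{y_j=z}=f|_{y_j=wz}-\sum_i(\xi_i(z)f)|_{y_j=wx_i}.
\end{equation}
By uniqueness, these constructions are $\fg$-equivariant, and every admissible substitution $\theta$ satisfies
\begin{equation}\label{EqNatural}
\theta(\xi_i(u)f)=\xi_i(\theta u)\theta f,\qquad\theta(\rho_j(w)f)=\rho_j(\theta w)\theta f.
\end{equation}

\begin{lemma}\label{LemRel}
Let $m\geqslant m_0+4$. The following statements hold on $K_m$.
\begin{enumerate}
\item The operators $\xi_i(u)$ commute. If $g\in K_m$ is linear in $z$, then $g|_{z=u}=\sum_i\xi_i(u)(g|_{z=x_i})$.
\item The operator $\rho_j(w)$ preserves $K_m$. It commutes with all $\xi_i(u)$ and with all $\rho_l(w')$, $l\ne j$. Moreover, $\rho_j(w)\rho_j(w')=\rho_j(w'w)$.
\item If $z$ is a new variable and $\sigma_j$ interchanges $z$ and $y_j$, then
\begin{equation}\label{EqPolar}
z\partial_{x_i}f=\sum_l\xi_l(z)(x_l\partial_{x_i}f)-\sum_j\sigma_j\xi_i(z)f.
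\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The elements $\xi_i(z)\xi_j(z')f$ and $\xi_j(z')\xi_i(z)f$ take the same values when $z$ and $z'$ run over the basis of $E$. They are equal by Lemma~\ref{LemCoord}(1), applied twice. The same argument applies to $g$ and $\sum_i\xi_i(z)(g|_{z=x_i})$. Now use~\eqref{EqNatural}.

(2) The right-hand side of~\eqref{EqRho} vanishes for $z=x_i$, and also for $y_l=x_i$ when $l\ne j$. The map $(w,f)\mapsto\rho_j(w)f$ is $G$-equivariant, and $\cM$ is a polynomial $G$-module. Hence $\rho_j(w)f\in K_m$. By~\eqref{EqNatural}, the element $\rho_j(w)\xi_i(z)f$ has the property that defines $\xi_i(z)\rho_j(w)f$. This proves the first commutation rule.

Write $f(u)$ for $f|_{y_j=u}$. Applying~\eqref{EqRho} twice, we get
\begin{multline*}
(\rho_j(w)\rho_j(w')f)(z)=f(w'wz)-\sum_i(\xi_i(z)f)(w'wx_i)\\
-\sum_l(\xi_l(wz)f)(w'x_l)+\sum_{i,l}(\xi_l(wx_i)\xi_i(z)f)(w'x_l).
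\end{multline*}
The last two sums cancel by (1), and the first two terms give $\rho_j(w'w)f$. For two different variables $y_j$ and $y_l$, the analogous expansion gives the same four terms in either order.

(3) Let $g:=z\partial_{x_i}f+\sum_j\sigma_j\xi_i(z)f$. Under the substitution $y_j=x_l$, the first term becomes $-\delta_{il}f|_{y_j=z}$, the $j$th summand becomes $\delta_{il}f|_{y_j=z}$, and the other summands vanish. Hence $g\in K_{m-1}$. Since $g|_{z=x_l}=x_l\partial_{x_i}f$, the formula follows from Lemma~\ref{LemCoord}.
\end{proof}

\section{Finite generation}

Fix a superspace $V$ of auxiliary variables of dimension $k|k$, where we may assume $k\geqslant N$. Let $\cM(V)\subseteq\cM$ be the subalgebra generated by $R$ and by all $l_u,r_u$ with $u\in\cF(V)$.

Let $\cC$ be the free supercommutative algebra on the finite dimensional superspace $E^*\otimes\bigl((E\otimes E)\oplus(R\otimes E)\oplus V\bigr)$. Its generators correspond to the operators $\xi_i(x_jx_l)$, $\xi_i(hx_j)$, and $\xi_i(v)$, and we denote them by the same symbols. Let $\cD:=\cC\#U(\fg)$ be the smash product.

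By Lemma~\ref{LemRel}, each element of $\cD$ defines an operator on $K_m$ for large $m$, and each identity in $\cD$ holds for these operators for large $m$. The bound on $m$ depends on the element or the identity, so we may use only finitely many of them. A $G$-invariant element maps $K_m$ into itself, and it can therefore be applied any number of times.

The group $G$ is reductive, and $\cC$ is a finite module over a $G$-stable polynomial subalgebra. By Hilbert's theorem, $\cC^G$ is finitely generated, and $(\cC\otimes B)^G$ is a finite $\cC^G$-module for every finite dimensional $G$-module $B$. Choose finitely many generators $t_i$ of $\cC^G$ that are multihomogeneous in $V$ and span a submodule for $\GL_k\times\GL_k$. Let $T$ be the free supercommutative algebra on the $t_i$. It is Noetherian. For large $m_1$ it acts on $K_{m_1}$, commuting with all $\xi_i(u)$ and $\rho_j(w)$.

Put $\cG:=T\otimes\cF(V)$. Let $I\subseteq\cG$ consist of all $\sum_a t^{(a)}\otimes u_a$ such that
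$$\sum_at^{(a)}(g|_{z=u_a})=0$$
for every $g\in K_{m_1}$ that is linear in an auxiliary variable $z\notin V$. Replacing $g$ by $g|_{z=wz}$ with $w\in\cM(V)$, we see that $I$ is an $H$-invariant ideal of $\cG$. It is multihomogeneous in $V$.

\begin{lemma}\label{LemFinite}
If $m_1$ is large enough, then $\cG/I$ is a finite $T$-module, and $I$ is a finitely generated ideal.
\end{lemma}
\begin{proof}
Make $Q:=\cC\otimes E$ a $\cC$-algebra with operators by
$$x_jx_l=\sum_i\xi_i(x_jx_l)\otimes x_i,\qquad hx_j=\sum_i\xi_i(hx_j)\otimes x_i.$$
For $v\in V$ put $\bar v:=\sum_i\xi_i(v)\otimes x_i\in Q^G$. For $b=\sum_ib^i\otimes x_i\in Q$ and $g$ linear in $z$, put $g|_{z=b}:=\sum_ib^i(g|_{z=x_i})$. By Lemma~\ref{LemRel}(1), for fixed $b,b'\in Q$ and sufficiently deep $g$ we have $g|_{z=v}=g|_{z=\bar v}$ and
\begin{equation}\label{EqEval}
(g|_{z=z'z''})|_{z'=b,\,z''=b'}=g|_{z=bb'},\qquad(g|_{z=hz})|_{z=b}=g|_{z=hb}.
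\end{equation}

Let $Q^+$ be the sum of $Q^G$ and the isotypic components of $Q$ whose type occurs in $E$. It is a finite $\cC^G$-module, stable under $R$ and under multiplication by $Q^G$. Choose a finite set of generators $b_a$ of $Q^+$ that contains generators of $Q^G$, the elements $\bar v$ for $v$ in a basis of $V$, and the $x_i$.

Express each $hb_a$, with $h$ in a basis of $R$, and each $b_ab_{a'}$ with at least one invariant factor, as a $T$-linear combination of the generators. Use only invariant generators when the element is invariant. Take $m_1$ so large that these finitely many relations, and the corresponding instances of~\eqref{EqEval}, hold on $K_{m_1}$.

The maps $g\mapsto g|_{z=b_a}$ preserve $K_{m_1}$, since $Q^+$ is a polynomial $G$-module. Hence we can use induction on the length of a monomial $u\in\cF(V\oplus E)$ of degree $\leqslant1$ in $E$. It gives elements $t_a(u)\in T$ such that
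\begin{equation}\label{EqExpand}
g|_{z=u}=\sum_at_a(u)(g|_{z=b_a})\quad\text{for all $g\in K_{m_1}$ linear in $z$.}
\end{equation}
Thus $\cG/I$ embeds into the $T$-module generated by the maps $g\mapsto g|_{z=b_a}$, and it is therefore finite.

We now have $\cG=I+T\otimes\cF(V)_{\leqslant c}$ for some $c$. Let $I'$ be the ideal generated by the finite $T$-module $I\cap(T\otimes\cF(V)_{\leqslant c+1})$. Since $\cF(V)_{n+1}=\cF(V)_1\cF(V)_n$, induction gives $\cG=I'+T\otimes\cF(V)_{\leqslant c}$. Hence $I=I'$.
\end{proof}

We fix such an $m_1$. For $m\geqslant m_1+4$ put $n_0:=Nm+pq+s$. Let $X_m$ be the space of elements of $K_m\cap\cF(E\oplus Y\oplus V)$ of degree $n_0$ in $E\oplus Y$. For $w\in\cM(V)$ put
$$\delta(w):=\sum_i(wx_i)\partial_{x_i}+\sum_j(wy_j)\partial_{y_j}.$$
This derivation commutes with $\gl(E\oplus Y)$. The space $X_m$ is stable under $T$ and under all $\delta(w)$ and $\rho_j(w)$, $w\in\cM(V)$.

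Let $\Omega$ be the quotient of $T\otimes\cM(V)^{\otimes n_0}$ by the ideal generated by the operators $l_a,r_a$, $a\in I$, placed in any of the tensor factors. Let $\Omega_0\subseteq\Omega$ be the subalgebra generated by $T$ and the elements
$$\hat w:=\sum_{i=1}^{n_0}1^{\otimes(i-1)}\otimes w\otimes1^{\otimes(n_0-i)},\qquad w\in\cM(V).$$

\begin{lemma}\label{LemOmega}
The algebra $\Omega$ is a finitely generated left and right $\Omega_0$-module. If $A$ is associative, then $\Omega$ is a finite $T$-module.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the algebra with $1$ generated by all $l_u,r_u$ with $u\in\cF(V)$. By~\eqref{EqGen}, $\cM(V)=\mathcal AR$. In the associative case $\mathcal A$ is spanned by $1$, $l_u$, $r_u$, and $l_ur_{u'}$, so Lemma~\ref{LemFinite} gives the claim.

In the Lie case we also have $\cM(V)=R\mathcal A$ by~\eqref{EqRev}. By Lemma~\ref{LemFinite}, the image of $T\otimes\mathcal A^{\otimes n_0}$ in $\Omega$ is generated over $T$ by finitely many elements whose $T$-span is closed under commutators. Its associated graded algebra is finitely generated and supercommutative, so this image is Noetherian. Hence $\Omega$ is left and right Noetherian.

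In characteristic $0$ the elements $\hat w$ generate the algebra of symmetric tensors, so $\Omega_0=\Omega^{S_{n_0}}$. It remains to use a standard argument (see~\cite{Montgomery}). Let $B$ be the skew group algebra of $S_{n_0}$ over $\Omega$, and let $e\in B$ be the averaging idempotent. Then $Be\cong\Omega$ as a right module over $eBe\cong\Omega_0$. A submodule $J$ of $Be$ is recovered from the right ideal $JB$ as $JBe$. Since $B$ is Noetherian, so is this module. The left side is analogous.
\end{proof}

In the associative case, let $\Lambda$ be the image of $T$ in $\End(K_{m_1})$. In the Lie case, let $\Lambda$ be generated by this image and all $\rho_j(\ad u)$, $u\in\cF(V)$. Taking $g=\rho_j(\ad z)f$ in the definition of $I$, we see that the $T$-linear map $a\mapsto\rho_j(\ad a)$ vanishes on $I$. Hence $\Lambda$ is generated by the $t_i$ and finitely many multihomogeneous operators $\rho_j(\ad u)$. Filter $\Lambda$ by the number of factors $\rho_j(\ad u)$. The associated graded algebra is finitely generated and supercommutative. In particular, $\Lambda$ is Noetherian.

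\begin{lemma}\label{LemX}
For all large $m$, the $\Lambda$-module $X_m$ is finitely generated.
\end{lemma}
\begin{proof}
Consider the elements that are multilinear in $Y$ and have degree $n_0$ in $E\oplus Y$. Project them onto the $\gl(E\oplus Y)$-isotypic components of excess $s$, and then onto the $G$-isotypic components of depth $\geqslant m$. By~\eqref{EqInv}, this is a projection $\pr$ onto those elements that lie in $K_m$. It commutes with all $\delta(w)$ and with substitutions of elements of $\cF(V)$ for auxiliary variables.

Hence $X_m$ is the sum of the images of finitely many maps
$$\Phi(t\otimes w_1\otimes\dots\otimes w_{n_0}):=t\pr\gamma(w_1z_1,\ldots,w_{n_0}z_{n_0}),\qquad w_i\in\cM(V).$$
Here $\gamma$ is an ordinary multilinear monomial, and $z_1,\ldots,z_{n_0}$ is a list of variables of $E\oplus Y$ containing each $y_j$ once. In the Lie case we have used that the operators $\ad u$ are derivations. By the definition of $I$, each $\Phi$ factors through $\Omega$. In the associative case, Lemma~\ref{LemOmega} completes the proof.

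Let $A$ be a Lie algebra. For $\omega\in\cM(V)^{\otimes n_0}$ we have $\Phi(t\otimes\omega\hat w)=t\,\delta(w)\Phi(1\otimes\omega)$. By Lemma~\ref{LemOmega}, $X_m$ is spanned by the elements $t\,\delta(w_1)\cdots\delta(w_n)f$, where $f$ runs over a finite set. Formulas~\eqref{EqRho} and~\eqref{EqPolar} give
$$\delta(w)=\tau(w)+\sum_j\rho_j(w),\qquad\text{where }\tau(w):=\sum_{i,l}\xi_l(wx_i)\,x_l\partial_{x_i}.$$
The operators $\rho_j(w')$, $w'\in\cM(V)$, commute with $T$ and $\tau(w)$. Moreover, $\rho_j(\cM(V))=\rho_j(R\mathcal A)=\rho_j(\mathcal A)\rho_j(R)$. Thus it suffices to show that $T$ and all $\tau(w)$ lie in an algebra of operators on $X_m$ that is a finite left $T$-module.

The $G$-constituents of $X_m$ are polynomial modules of degree $pq$, twisted by the $m$th power of the product of the two determinants. By the Poincar\'e--Birkhoff--Witt theorem, there is a finite dimensional $G$-submodule $B\subseteq U(\fg)$, independent of $m$, with the following property. For each $m$ there is a $G$-map $\pi_m\colon U(\fg)\to B$ such that $a$ and $\pi_m(a)$ agree on $X_m$ for all $a\in U(\fg)$. Choose finitely many generators $\varphi_i$ of the $\cC^G$-module $(\cC\otimes B)^G\subseteq\cD^G$.

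For a fixed $D\in\cD^G$, the elements $(1\otimes\pi_m)D$ lie in a finite dimensional subspace of $(\cC\otimes B)^G$ independent of $m$. Hence, for large $m$, the element $D$ acts on $X_m$ as an element of $\sum_iT\varphi_i$. Applying this to $1$, $\varphi_i\varphi_j$, and $\varphi_it_j$, we see that $\sum_iT\varphi_i$ is an algebra of operators containing $T$.

By~\eqref{EqExpand}, each $\tau(w)$ is a $T$-linear combination of the finitely many elements $\sum_lb_a^l\,x_l\partial_{x_i}\in\cD$. Since $\tau(w)$ and $T$ commute with $G$, we may replace these elements by their projections to $\cD^G$. Therefore, for large $m$, all $\tau(w)$ lie in $\sum_iT\varphi_i$.
\end{proof}

Let $\theta$ be the admissible substitution that sends $N$ basis vectors of $V$, of suitable parities, to $x_1,\ldots,x_N$ and the others to $0$. Put $W_m:=K_m\cap\cF(E\oplus Y)$. By~\eqref{EqNatural}, the action of $\Lambda$ descends through $\theta$ to a multigraded action on $W_m$.

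Let $\lambda=(\alpha,\beta,\mu)$ have excess $s$ and depth $\geqslant m$. We claim that, for every copy of the functor $\bS_\lambda$ in $\cF$,
\begin{equation}\label{EqOnto}
\bS_{\bar\lambda}(E)\otimes M(\mu)\subseteq\theta(X_m).
\end{equation}
Indeed, $\lambda$ contains the partition $\kappa=((m^p),(m^q),\mu)$ of $n_0$. Take $|\lambda|-n_0$ auxiliary variables. Consider the elements of our copy that are multilinear in them and have type $\bS_{\bar\kappa}(E)\otimes M(\mu)\subseteq\bS_\kappa(E\oplus Y)$. They form a nonzero $\fg\times S_s$-submodule of $K_m$. By repeated use of Lemma~\ref{LemCoord}(1), their values on the basis of $E$ are not all zero. These values span a submodule of the irreducible $\fg\times S_s$-module $\bS_{\bar\lambda}(E)\otimes M(\mu)$, and they lie in $\theta(X_m)$. This proves~\eqref{EqOnto}.

In particular, $W_{m+N}\subseteq\theta(X_m)$. By Lemma~\ref{LemX}, we can fix $m_2$ such that $W:=W_{m_2}$ is a finitely generated $\Lambda$-module.

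\begin{lemma}\label{LemChar}
\begin{enumerate}
\item The character $\ch W$ is a rational function whose denominator is a product of factors $1-\zeta^a$ with $0\neq a\in\mathbb Z_+^N$.
\item There exist a number $m'$ and a virtual $G$-character $\varkappa=\prod_a(1-\zeta^a)$, where each $a\in\mathbb Z^N$ has coordinate sum $1$, such that $\varkappa\ch W$ involves only finitely many $\chi_\nu$ of depth $\geqslant m'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a finitely generated multigraded $\Lambda$-module with finite dimensional components, and pass to the associated graded module. Odd generators of $\Lambda$ act on it nilpotently, and generators of degree $0$ act locally finitely. So it is finite over the polynomial ring in those even generators of positive degree that do not act nilpotently. By the Hilbert--Serre theorem, its Hilbert series is rational, and the multidegrees of these generators give the denominator. This proves (1).

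(2) Let $U\subseteq\cC$ be the $G$-module spanned by the even elements among the generators $\xi_i(x_jx_l)$. Its weights have coordinate sum $1$. For large $m''$, let $D_j$ be the sum of the isotypic components of depth $\geqslant m''$ in $\bigwedge^jU\otimes W$. Only deep components of $W$ contribute to $D_j$. Hence the $G$-equivariant Koszul differential $\partial\colon D_j\to D_{j-1}$ is defined, and $\partial^2=0$.

The generators of $\Lambda$, viewed as operators on $W$, lie in polynomial $G$-modules, so they preserve $D_j$. They also commute with $\partial$. Thus the homology of $D_\bullet$ is a finitely generated $\Lambda$-module.

If $t_i$ has positive degree in $V$, then invariance under the scalars in $G$ forces each of its monomials to contain a generator $\xi_{i'}(x_jx_l)$. If $\deg u\geqslant2$, then Lemma~\ref{LemRel}(1) gives
$$\rho_j(\ad\theta u)=\sum_i\xi_i(\theta u)\rho_j(\ad x_i),$$
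and on deep elements $\xi_i(\theta u)$ is again a sum of monomials that contain such a generator. A product of more than $N^3$ odd generators of this kind is zero.

Consequently, for each of the finitely many generators of $\Lambda$ of these two types, some power acts on deep elements as $\sum_b\eta_b\psi_b$. Here $\eta_b\in U$, and the $\psi_b$ are fixed polynomials in the operators $\xi$ and $\rho$. This power sends a cycle $\omega\in D_j$ to $\partial(\sum_b\eta_b\wedge\psi_b\omega)$. By equivariance, we may replace the argument of $\partial$ by its projection to $D_{j+1}$. So, for large $m''$, these generators act nilpotently on the homology.

All other generators of $\Lambda$ have degree $0$ or $1$. By the first paragraph, for some $c$ the product of $\prod_i(1-\zeta_i)^c$ and the Euler characteristic of $D_\bullet$ is a Laurent polynomial. This Euler characteristic is the part of depth $\geqslant m''$ of $\ch W\cdot\prod_a(1-\zeta^a)$, where $a$ runs over the weights of $U$. Hence we can take $\varkappa:=\prod_a(1-\zeta^a)\prod_i(1-\zeta_i)^c$ and $m':=m''+c$.
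\end{proof}

The next lemma controls all consequences of the extremal polynomials.

\begin{lemma}\label{LemLayer}
For every $m\geqslant m_1+4$ there exist a $T$-ideal $S$ of $\cF$ and a constant $c$ such that the multiplicities $m_\lambda(S)$ in the multilinear components of $S$ have the following properties:
\begin{enumerate}
\item $m_\lambda(S)=m_\lambda$ if $\lambda$ has excess $s$ and depth $\geqslant m$;
\item for every $\lambda$ we have $m_\lambda(S)\leqslant c\sum_\kappa m_\kappa$, where $\kappa$ runs over the partitions of excess $s$ and depth $\geqslant m-N$ whose diagrams differ from that of $\lambda$ in at most $c$ boxes.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the elements of $K_m$ of degree $n_0$ in $E\oplus Y$, and linearize them completely in these variables. Let $S$ be the span of all substitution instances of the resulting polynomials. It is a $T$-ideal, since $K_m$ is stable under $H$ and under multiplication by auxiliary variables. Property (1) follows from~\eqref{EqOnto}.

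The space $S(V)$ is spanned by the elements $f^\sharp(u_1,\ldots,u_{n_0})$, where $f\in X_m$, $u_i\in\cF(V)$, and $f\mapsto f^\sharp$ is one of finitely many linearization maps. For each of these maps, define a pairing of $X_m$ with the $n_0$th tensor power of $\cG$ over $T$ by
$$\langle f,t\otimes u_1\otimes\dots\otimes u_{n_0}\rangle:=(tf)^\sharp(u_1,\ldots,u_{n_0}).$$
We claim that it vanishes if one of the factors is $aa'$ with $a,a'\in I$. As in the pairing, a substitution of an element of $\cG$ means that its coefficients in $T$ are applied first.

Let $g\in K_{m_1+1}$. By the definition of $I$, we have $\rho_j(l_a)g=0$ and $\xi_i(a')g=0$. Hence~\eqref{EqRho} gives $g|_{y_j=aa'}=0$. This settles the arguments that come from $Y$.

For an argument that comes from $x_i$, put $z=aa'$ in~\eqref{EqPolar}. The second sum vanishes by what we have just proved, applied to $g=\xi_i(z)f$. In the first sum we move $x_l\partial_{x_i}$ to the left of $\xi_l(z)$, which only adds a multiple of $\xi_i(z)f$. Then this sum vanishes because $\xi_l(aa')f=0$ for all $l$. The claim follows.

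Thus the pairing factors through $(\cG/I^2)^{\otimes n_0}$. By Lemma~\ref{LemFinite}, both $\cG/I$ and $I/I^2$ are finitely generated $T\otimes\cM(V)$-modules, and they are annihilated by $l_a$ and $r_a$ for $a\in I$. Hence $(\cG/I^2)^{\otimes n_0}$ has a finite filtration whose factors are finitely generated left $\Omega$-modules. By Lemma~\ref{LemOmega}, it is spanned by the elements $t\otimes\hat w_1\cdots\hat w_n\mathbf u$, where $\mathbf u\in(\cF(V)_{\leqslant c'})^{\otimes n_0}$ for a fixed $c'$. Moreover,
$$\langle f,t\otimes\hat w_1\cdots\hat w_n\mathbf u\rangle=\langle\delta(w_n)\cdots\delta(w_1)tf,\,1\otimes\mathbf u\rangle.$$
Therefore the $\gl(V)$-module $S(V)$ is a quotient of a finite sum of copies of $X_m\otimes(\cF(V)_{\leqslant c'})^{\otimes n_0}$.

By~\eqref{EqTop} and~\eqref{EqInv}, a copy of $\bS_\kappa$ in $\cF$ contributes to $X_m$ only if $\kappa$ has excess $s$ and depth $\geqslant m-N$. It contributes modules $\bS_{\kappa^\circ}(V)$ with $\kappa^\circ\subseteq\kappa$ and $|\kappa|-|\kappa^\circ|=n_0$, each with bounded multiplicity. Since $\bS_\lambda(V)\ne0$ whenever $m_\lambda\ne0$, Pieri's rule now gives (2).
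\end{proof}

\section{Asymptotics}\label{SecAsymp}

For a dominant weight $\nu=(\alpha,\beta)\in\mathbb Z_+^N$ put
$$\varphi(\nu):=\binom{|\nu|}{|\alpha|}\dim M(\alpha)\dim M(\beta)=\frac{|\nu|!\,\Delta(l)}{l_1!\cdots l_N!}.$$
Here $l:=\nu+(p-1,\ldots,0,q-1,\ldots,0)$, and $\Delta(l)$ is the product of the Vandermonde determinants of the first $p$ and the last $q$ coordinates. We extend $\varphi$ linearly to virtual characters by $\varphi(\chi_\nu):=\varphi(\nu)$.

\begin{lemma}\label{LemRatio}
Let $n=|\nu|\to\infty$ and $\nu/n\to\pi$, where all $\pi_i>0$.
\begin{enumerate}
\item If $\nu'-\nu$ is bounded, then $\varphi(\nu')/\varphi(\nu)$ is bounded.
\item For every virtual $G$-character $\eta$ we have $\varphi(\eta\chi_\nu)/\varphi(\nu)\to\eta(\pi^{-1})$, where $\pi^{-1}:=(\pi_1^{-1},\ldots,\pi_N^{-1})$.
\item If $\mu$ is fixed and $\lambda=(\alpha,\beta,\mu)$, then
$$\dim M(\lambda)\sim\frac{n^{|\mu|}\dim M(\mu)}{|\mu|!\,\Theta(\pi)}\,\varphi(\nu).$$
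\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) holds because the factors of $\Delta(l)$ are positive integers that change by bounded amounts, and all $l_i$ are of order $n$.

Statement (3) follows from the hook formula. The hook lengths in the $p\times q$ rectangle are asymptotically equal to $n(\pi_i+\pi_j)$. Attaching $\mu$ changes only a bounded number of hook lengths in $\alpha$ and $\beta$, each of order $n$, and it changes them by bounded amounts.

In (2) we may assume that $\eta=\sum_a\eta_a\zeta^a$ is nonzero and homogeneous of degree $j$. By Weyl's character formula, the ratio equals $\frac{(n+j)!}{n!}\psi(l)$, where
$$\psi(l):=\sum_a\eta_a\frac{\Delta(l+a)}{\Delta(l)}\prod_i\frac{l_i!}{(l_i+a_i)!}.$$
If $\Delta(\pi)\ne0$, the limit is clear. The rational function $\Delta\psi$ is antisymmetric under $S_p\times S_q$. Hence $\psi$ is a polynomial divided by a product of factors $l_i+\mathrm{const}$. By the case already considered, the ratio of the leading homogeneous parts of its numerator and denominator is $\eta(l^{-1})$. This gives the limit for every $\pi$ with positive coordinates.
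\end{proof}

\begin{lemma}\label{LemLaplace}
Let $\nu^0,\ldots,\nu^e\in\mathbb Z_+^N$ be dominant. Suppose that $\nu^1,\ldots,\nu^e$ are linearly independent and that their sum has no zero coordinates. Put $\nu(a):=\nu^0+\sum_ja_j\nu^j$. Let $P\ne0$ be a polynomial that is non-negative on $\mathbb Z_+^e$. Then
$$\sum_{a\in\mathbb Z_+^e,\ |\nu(a)|=n}P(a)\varphi(\nu(a))=(C_n+o(1))\,n^rd^n,$$
where $2r\in\mathbb Z$, $d\geqslant1$ is algebraic, and the sequence $C_n\geqslant0$ is periodic and not identically zero. Moreover, there is a point $\pi$ with positive coordinates such that the terms with $\nu(a)/n$ outside any given neighbourhood of $\pi$ contribute $O(d_1^n)$ for some $d_1<d$.
\end{lemma}
\begin{proof}
Put $n':=n-|\nu^0|$ and $b_j:=a_j|\nu^j|/n'$, so that $b$ lies in the standard simplex. Let
$$\psi(b):=\ent\Bigl(\sum_jb_j\nu^j/|\nu^j|\Bigr),\qquad\text{where }\ent(u):=-\sum_iu_i\log u_i.$$
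This function is strictly concave, so it has a unique maximum point $b^*$ on the simplex. Put $\pi:=\sum_jb_j^*\nu^j/|\nu^j|$ and $d:=\exp\psi(b^*)$. All $\pi_i$ are positive, because $-u\log u$ has infinite slope at $0$. Since $\varphi(\nu)\leqslant n!/\prod_i\nu_i!\leqslant\exp(n\ent(\nu/n))$, the last assertion follows.

The Lagrange conditions say that $u:=d\pi$ satisfies $\prod_iu_i^{\nu_i^j}=1$ for all $j$ with $b_j^*>0$. These equations describe the critical points of the strictly convex function $\sum_i(u_i\log u_i-u_i)$ on the span of those $\nu^j$. Hence $u$ is their only positive solution in that span. A one-point semialgebraic set defined over $\mathbb Q$ has algebraic coordinates. Thus $d=\sum_iu_i$ is algebraic.

Near $b^*$, Stirling's formula gives, uniformly,
$$\varphi(\nu(a))=n^{(1-p^2-q^2)/2}\,\Delta(l)\exp(n'\psi(b))\,(\omega(b)+o(1)),$$
where $\omega$ is continuous and positive. We may assume that $b_1^*>0$ and regard $\psi$ as a function of $b_2,\ldots,b_e$. Let $J$ be the set of those $j\geqslant2$ for which $\partial_j\psi(b^*)<0$. Then $b_j^*=0$ for $j\in J$. Let $J'$ be the set of the remaining $j\geqslant2$, for which $\partial_j\psi(b^*)=0$.

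Keep the variables $a_J:=(a_j)_{j\in J}$. For $j\in J'$ substitute $a_j=n'b_j^*/|\nu^j|+\sqrt{n'}\,v_j$. Then, locally uniformly,
$$n'(\psi(b)-\psi(b^*))\to-\psi_2(v)-\psi_1(a_J),$$
where $\psi_2$ is a positive definite quadratic form and $\psi_1$ is a linear form with positive coefficients. The Hessian of $\psi$ is negative definite. So, near $b^*$, the left-hand side is at most $-\varepsilon(|v|^2+|a_J|)$ for some $\varepsilon>0$.

The product $P(a)\Delta(l)$ becomes a nonzero polynomial in $\sqrt{n'}$, $v$, and $a_J$. Let $(n')^{c/2}P_0(v,a_J)$ be its leading term with respect to $\sqrt{n'}$. Being a limit of non-negative values, $P_0$ is non-negative on the domain given by $a_J\in\mathbb Z_+^J$ and by $v_j\geqslant0$ whenever $b_j^*=0$.

Fix $a_J$ and the residue of $n'$ modulo $|\nu^1|$. The integrality of $a_1$ restricts $(a_j)_{j\in J'}$ to a union of lattice cosets. Its density depends on the residue, and these densities add up to $1$ over all residues. By dominated convergence of Riemann sums, we obtain the required formula with
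$$r=\tfrac12(1-p^2-q^2+c+|J'|).$$
The sum of $C_n$ over a period is a positive multiple of $\sum_{a_J}\int P_0\exp(-\psi_2-\psi_1)\,dv$. It is positive, since $P_0\ne0$ and the domain is Zariski dense.
\end{proof}

Given $m$, let $b_n$ be the sum of $m_\lambda\dim M(\lambda)$ over all $\lambda\vdash n$ of excess $s$ and depth $\geqslant m$.

\begin{lemma}\label{LemTop}
For all large $m$ we have $b_n\sim Cn^rd^n$, where $C>0$, $r\in\frac12\mathbb Z$, and the algebraic number $d\geqslant1$ do not depend on $m$. For some $\varepsilon>0$ and $d_1<d$, the partitions of depth $<\varepsilon n$ contribute $O(d_1^n)$ to $b_n$.
\end{lemma}
\begin{proof}
Write $\ch W=\sum_\nu k(\nu)\chi_\nu$. The coefficients of a rational function as in Lemma~\ref{LemChar}(1) form a piecewise quasi-polynomial~\cite[Theorem~1.10]{Woods}. By Weyl's formula, $k(\nu)$ is an alternating sum of shifts of these coefficients, so it is a piecewise quasi-polynomial too. Every semilinear set is a finite disjoint union of sets $\nu^0+\sum_j\mathbb Z_+\nu^j$ with linearly independent $\nu^j$~\cite{ES}. Hence the dominant weights of depth $\geqslant m_2$ split into finitely many such pieces, on each of which $k$ is a polynomial.

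Discard the pieces on which $k=0$. Take $m$ larger than the depth of every weight in the pieces of bounded depth, and discard these pieces too. By the choice of $s$, some pieces remain, and Lemma~\ref{LemLaplace} applies to each of them. Let $d$ be the largest of their exponents, and let $\Pi$ be the finite set of the points $\pi$ of the pieces with exponent $d$.

For $\pi\in\Pi$, let $a_n(\pi)$ be the sum of $k(\nu)\varphi(\nu)$ over all $\nu$ with $|\nu|=n$ and with $\nu/n$ in a small fixed neighbourhood of $\pi$. Then
$$a_n(\pi)=(C_n+o(1))\,n^{r(\pi)}d^n,$$
where $C_n\geqslant0$ is periodic and not identically zero. Shrinking the neighbourhood changes this sum by an exponentially smaller amount.

We claim that $C_n$ is constant. Let $\varkappa=\sum_j\varkappa_j$ be the decomposition of the character from Lemma~\ref{LemChar}(2) into homogeneous components. For large $n=|\nu|$ and $\nu/n$ near $\pi$, the coefficient of $\chi_\nu$ in $\varkappa\ch W$ is zero. Multiply these coefficients by $\varphi(\nu)$ and add them up. The weights near the boundary of the neighbourhood are exponentially negligible, so Lemma~\ref{LemRatio}(2) gives
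$$\sum_j\varkappa_j(\pi^{-1})\,d^{-j}C_{n-j}=0.$$
The characteristic roots of this recurrence are the positive numbers $\pi^{-a}/d$, where $1-\zeta^a$ runs over the factors of $\varkappa$. The only positive root of unity is $1$. Hence a periodic solution is constant.

Now let $\lambda=(\alpha,\beta,\mu)\vdash n$ be one of the partitions counted in $b_n$. By~\eqref{EqFactor} and~\eqref{EqInv}, it contributes $m_\lambda\dim M(\mu)\,\Theta\chi_{(\alpha,\beta)}$ to $\ch W$. These contributions involve only the pieces we have kept, and they account for all constituents of depth $\geqslant m+N$.

For each constituent $\nu$ of $\Theta\chi_{(\alpha,\beta)}$ we have $\dim M(\lambda)\leqslant n^{pq+s}\varphi(\alpha,\beta)\leqslant n^{pq+s}\varphi(\nu)$. Therefore the partitions with $(\alpha,\beta)/n$ outside a neighbourhood of $\Pi$ contribute $O(d_1^n)$ for some $d_1<d$. This includes those of depth $<\varepsilon n$ for small $\varepsilon$. For the other partitions we use Lemma~\ref{LemRatio}(2),(3) and get
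$$b_n\sim\frac{n^s}{s!}\sum_{\pi\in\Pi}\frac{a_{n-s}(\pi)}{\Theta(\pi)\Theta(\pi^{-1})}.$$
This has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
We use induction on the index. Take $m$ so large that Lemma~\ref{LemTop} applies to $m-N$. Let $S$ be the $T$-ideal from Lemma~\ref{LemLayer}. We claim that
\begin{equation}\label{EqLayer}
c_n^H(A)-c_n^H(\cF/S)=\sum_{\lambda\vdash n}m_\lambda(S)\dim M(\lambda)\sim b_n.
\end{equation}

The partitions of excess $s$ and depth $\geqslant m$ contribute exactly $b_n$. By Lemma~\ref{LemLayer}(2), the other partitions $\lambda$ contribute at most $c\sum m_\kappa\dim M(\lambda)$. This sum runs over pairs $(\lambda,\kappa)$ in which $\kappa$ has excess $s$ and depth $\geqslant m-N$, and differs from $\lambda$ in at most $c$ boxes. Each $\kappa$ occurs in a bounded number of pairs, because the diagrams lie in a hook.

By the branching rule, $\dim M(\lambda)\leqslant n^c\dim M(\kappa)$. So, by Lemma~\ref{LemTop}, the pairs in which $\kappa$ has depth $<\varepsilon|\kappa|$ are exponentially negligible. In the remaining pairs, for large $n$, the depth of $\lambda$ is at least $\varepsilon n/2\geqslant m$. By~\eqref{EqTop} and the choice of $\lambda$, its excess is then less than $s$. Hence $\dim M(\lambda)=O(n^{-1}\dim M(\kappa))$ by Lemma~\ref{LemRatio}(1),(3), and these pairs contribute $O(b_n/n)$. This proves~\eqref{EqLayer}.

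The algebra $\cF/S$ satisfies all $H$-identities of $A$. By Lemma~\ref{LemLayer}(1), it is either nilpotent or has a smaller index. Thus $c_n^H(\cF/S)$ is either eventually zero or has asymptotics of the required form. A sum of two sequences with asymptotics of this form again has such asymptotics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThBasis}]
The claim is clear for nilpotent algebras, and we again use induction on the index $(p,q,s)$. By Lemma~\ref{LemCoord}(2), the intersection of $W$ with any $T$-ideal is a $\Lambda$-submodule. Since $W$ is Noetherian, $\Gamma$ contains a finitely generated $T$-ideal that has the same intersection with $W$ as $\Gamma$. Factor it out. If the index decreases or the algebra becomes nilpotent, we are done.

Otherwise we may assume that $\Gamma$ has no constituents of excess $s$ and large depth. Take $m$ large and $S$ as in~\eqref{EqLayer}. For every $T$-ideal $\Gamma'\subseteq\Gamma$, the $n$th multilinear component of $(S+\Gamma')/\Gamma'$ has dimension between $b_n$ and $(1+o(1))b_n$. Hence
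\begin{equation}\label{EqLast}
c_n^H(\cF/\Gamma')=(1+o(1))\,b_n+c_n^H(\cF/(S+\Gamma')).
\end{equation}
By induction applied to $\cF/S$, there is a finitely generated $T$-ideal $\Gamma_0\subseteq\Gamma$ such that
$$c_n^H(\cF/(S+\Gamma_0))=(1+o(1))\,c_n^H(\cF/(S+\Gamma)).$$
It remains to apply~\eqref{EqLast} to $\Gamma_0$ and to $\Gamma$.
\end{proof}

\end{document}
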